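\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\rs{\widehat{\mathbb{C}}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathscr{M}}
\def\W{\mathscr{W}}

\begin{document}

\title{Twisting and Profinite Iterated Monodromy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink proved that the profinite iterated monodromy group of a quadratic polynomial depends only on its critical portrait, and left open the case of postcritically finite quadratic rational maps. We settle this case affirmatively by following Dehn twists under the virtual endomorphism on moduli space. The same is proven for all postcritically finite cubic polynomials, and for rational maps of any degree whose critical points are periodic. The statement fails for cubic rational maps.
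\end{abstract}

\tableofcontents

\section{Introduction}

The iterated monodromy group of a postcritically finite map is a fine invariant. Bartholdi and Nekrashevych used it to tell apart the rabbit, corabbit and airplane polynomials, which share a critical portrait \cite{BN}. In arithmetic dynamics one meets only its closure, and much less is known about what the closure remembers.

\subsection{Pink's Theorem}

For a rational map $f$, let $\Gamma(f)$ be the Galois group over $\C(t)$ of the field generated by the solutions of $f^n(z)=t$ for all $n$. It acts on the rooted tree formed by these solutions, and is called the \textit{profinite iterated monodromy group} of $f$. We write $\Gamma(f)\sim\Gamma(g)$ if an isomorphism of rooted trees conjugates one group to the other.

In 2013 Pink proved that the combinatorics of the critical orbits determines $\Gamma(f)$ up to $\sim$ for quadratic polynomials \cite{P1}, and for quadratic rational maps with infinite postcritical set \cite{P2}. His results leave out the postcritically finite quadratic maps that are not polynomials. To our knowledge, only special portraits of this kind have been treated since. The following covers all of them.

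\bigskip
\noindent\textbf{Theorem A.} If two postcritically finite quadratic rational maps $f$ and $g$ have the same critical portrait, then $\Gamma(f)\sim\Gamma(g)$.
\bigskip

Pink also showed that a postcritically finite quadratic map in odd characteristic lifts to characteristic zero with the same portrait and the same geometric group \cite{P3}. Combining this and \cite{P2} with Theorem A, the geometric profinite iterated monodromy group of \textit{every} quadratic map in characteristic other than two is determined by the combinatorics of its critical orbits.

\subsection{The Twisting Problem}

Composing a Thurston map with a Dehn twist keeps the portrait but may change the Thurston class. Theorem A can thus be viewed as a twisting problem for the closure of the iterated monodromy group.

Our method comes from Lodge's solution of the twisting problem for $\frac{3z^2}{2z^3+1}$ \cite{Lod}. His idea is that the virtual endomorphism $\phi$ on moduli space, applied to a Dehn twist, records the preimages of the core curve. Orbits of curves under pullback then carry the information needed to compare twisted maps.

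In \cite{Lod} these orbits separate twisted maps; here they identify them. We allow a different twist at each step of the iteration, which gives a space of chains of $n$ maps. The monodromy group of a chain is constant on each component of this space, and the components are counted by double cosets of the image of $\phi$. In degree two this image has index at most two. When the index is two, a single suitable orbit of curves shows that the space of chains is connected for every $n$. We find such an orbit for all portraits, apart from some symmetric ones and one exceptional one, and these are treated directly.

\subsection{Higher Degree}

The same approach gives two more results.

\bigskip
\noindent\textbf{Theorem B.} Let $f$ and $g$ be rational maps of any degree $d\ge2$ with all critical points periodic. If they have the same critical portrait, then $\Gamma(f)\sim\Gamma(g)$.

\bigskip
\noindent\textbf{Theorem C.} If two postcritically finite cubic polynomials $f$ and $g$ have the same critical portrait, then $\Gamma(f)\sim\Gamma(g)$.
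\bigskip

Theorem C was proven in \cite{HLW} under an extra hypothesis on the preimages of postcritical points. Neither Theorem A nor Theorem C extends to cubic rational maps, since two cubic Latt\`es maps with the same portrait can have non-isomorphic groups. We do not know whether there are cubic examples that are not Latt\`es maps. Our arguments compare the groups without computing them.

\subsection{Outline}

Section \ref{sec:general} introduces chains and proves a criterion for their spaces to be connected. Section \ref{sec:quadratic} applies it in degree two, and Section \ref{sec:exception} treats the remaining portrait, completing the proof of Theorem A. Theorems B and C are proven in Sections \ref{sec:periodic} and \ref{sec:cubic}. Section \ref{sec:lattes} presents the Latt\`es maps.

\section{Maps with a Given Portrait}\label{sec:general}

\subsection{Notation and Definitions}

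Let $f$ be postcritically finite of degree $d$, with critical set $C$ and postcritical set $P$. Its \textit{portrait} $\Pi$ consists of the map $F:C\cup P\to P$ induced by $f$, together with the local degrees. Two maps have the same portrait if a bijection matches these data.

If $|P|=2$, then $f$ is conjugate to $z^{d}$ or $z^{-d}$ and the portrait decides which. We therefore assume $|P|\geq3$. We also assume that distinct critical points have distinct images, as they do in Theorems A, B and C.

Let $\Gamma_n(f)$ be the group induced by $\Gamma(f)$ on the first $n$ levels of the tree. It is the monodromy group of the cover $f^n$, and $\Gamma(f)=\varprojlim\Gamma_n(f)$.

\begin{lemma}\label{lem:levels}
We have $\Gamma(f)\sim\Gamma(g)$ in each of the following cases:
\begin{enumerate}
\item $\Gamma_n(f)\sim\Gamma_n(g)$ for every $n$.
\item $g$ is M\"obius conjugate to a map obtained by applying an automorphism of $\C$ to the coefficients of $f$.
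\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the conjugating isomorphisms of the finite trees form an inverse system of nonempty finite sets. Any element of the inverse limit will do. In the second case, the automorphism and the change of coordinate extend to an isomorphism of the splitting fields that respects the trees of solutions.
\end{proof}

\subsection{Virtual Endomorphisms}

Let $\M$ be the space of injections $P\to\rs$ modulo M\"obius transformations. Its fundamental group is identified with the pure mapping class group $G$ of $(S^2,P)$.

Let $\W$ be the space of triples $(g,x,y)$, where $g$ is a rational map of degree $d$, and $x:C\cup P\to\rs$ and $y:P\to\rs$ are injections. We require that
\[g\circ x=y\circ F\]
and that $g$ has the prescribed local degree at each $x(p)$. Triples are taken modulo independent changes of coordinate in domain and range. Define $X,Y:\W\to\M$ by
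\[X(g,x,y)=[x|_P],\qquad Y(g,x,y)=[y].\]
We use the standard facts that $\W$ is a smooth algebraic variety, that $X$ and $Y$ are algebraic, and that $Y$ is a finite unramified cover \cite{K,KPS}. In particular every component of $\W$ has the same dimension as $\M$.

For a component $\W^\circ$ of $\W$, put $H=Y_*\pi_1(\W^\circ)$. The \textit{virtual endomorphism} is
\[\phi=X_*\circ Y_*^{-1}:H\to G,\]
and its image is $X_*\pi_1(\W^\circ)$. Basepoints affect these groups only by conjugation and are suppressed.

\begin{lemma}\label{lem:injective}
Let $u:Z\to N$ be an algebraic map of smooth varieties of the same pure dimension, with $N$ connected. If $u$ has finite fibers, then the image of each component of $Z$ contains a dense Zariski open set. If $u$ is injective, then $Z$ is connected and $u_*\pi_1(Z)=\pi_1(N)$.
\end{lemma}

\begin{proof}
The image of a component is constructible and of full dimension, which gives the first claim. If $u$ is injective, there can be only one component, and $u$ is an open embedding whose image contains a dense Zariski open set $U$. The map $\pi_1(U)\to\pi_1(N)$ is onto and factors through $\pi_1(Z)$.
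\end{proof}

\subsection{Chains and Their Monodromy Groups}

\begin{definition}
A \textit{chain} of length $n$ is a sequence $(w_1,\dots,w_n)$ in $\W$ with $X(w_i)=Y(w_{i+1})$ for $1\le i<n$. The space of chains is denoted by $\W_n$. The chains with all entries in $\W^\circ$ form the subspace $\W_n^\circ$.
\end{definition}

Put $Y_n(w_1,\dots,w_n)=Y(w_1)$ and $X_n(w_1,\dots,w_n)=X(w_n)$. The projection $\W_{n+1}\to\W$ to the first entry is the pullback of $Y_n$ along $X$. By induction, each $Y_n$ is a finite unramified cover.

Choose representatives $w_i=(g_i,x_i,y_i)$ with $x_i|_P=y_{i+1}$. The composition $g_1\circ\dots\circ g_n$ is then branched only over $y_1(P)$. Its monodromy group acts on the tree formed by the preimages of a basepoint under $g_1,\ g_1\circ g_2,\dots,\ g_1\circ\dots\circ g_n$. We call this the \textit{group of the chain}.

Along a path in $\W_n$ the points of $y_1(P)$ stay distinct, and the covers of their complement vary continuously. Hence the group of a chain is constant, up to $\sim$, on each component of $\W_n$.

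A rational map $f$ with portrait $\Pi$ gives a point $w_f\in\W$ with $X(w_f)=Y(w_f)$. The group of the constant chain $(w_f,\dots,w_f)$ is $\Gamma_n(f)$. By Lemma \ref{lem:levels}, we conclude:
\begin{equation}\label{eq:main}
\text{if $w_f,w_g\in\W^\circ$ and every $\W_n^\circ$ is connected, then }\Gamma(f)\sim\Gamma(g).
\end{equation}

\begin{proposition}\label{prop:cosets}
Suppose $\W_n^\circ$ is connected, and put $H_n=(Y_n)_*\pi_1(\W_n^\circ)$. Then the components of $\W^\circ_{n+1}$ correspond to the double cosets $\phi(H)\backslash G/H_n$. In particular, if $\phi$ is surjective, then every $\W_n^\circ$ is connected.
\end{proposition}

\begin{proof}
The cover $\W_{n+1}^\circ\to\W^\circ$ is the pullback along $X$ of a connected cover with fiber $G/H_n$. Its components are the orbits of $X_*\pi_1(\W^\circ)=\phi(H)$ on that fiber. The last claim follows by induction from $\W_1^\circ=\W^\circ$.
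\end{proof}

\subsection{Lifting Dehn Twists}

When $\phi$ is not surjective, we need to exhibit elements of $H_n$. Regard $P$ as a subset of $S^2$, and call its elements \textit{marked points}. A \textit{model} is a Thurston map of $S^2$ with postcritical set $P$ and portrait $\Pi$.

Models are easy to construct. Take a cover of $S^2$ by a sphere, branched over the critical values as $\Pi$ prescribes. For each $p\in P$ choose a point of the right local degree over $F(p)$, with all these points distinct. Then identify the covering sphere with $S^2$ by an orientation-preserving homeomorphism taking each chosen point to $p$. The choices over different points of $P$ are independent.

A class $h\in G$ \textit{lifts} to $h'\in G$ under a model $g$ if $h\circ g=g\circ h'$ for some representatives fixing $P$ pointwise. By isotopy lifting, every representative of $h$ then lifts to a representative of $h'$.

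A \textit{pair} is a two-element subset $T\subset P$. A \textit{$T$-disk} is a closed disk $D$ that contains $T$ in its interior and no other marked point. Write $t_D$ for the Dehn twist about $\partial D$. We record how these twists lift by two kinds of arrows:
\begin{itemize}
\item $T\to T'$ means that for every $T$-disk $D$, the twist $t_D$ lifts under some model to a power of $t_{D'}$, where $D'$ is a $T'$-disk.
\item $T\to\varnothing$ means that for every $T$-disk $D$, an odd power of $t_D$ lifts under some model to the identity of $G$.
\end{itemize}

\begin{definition}
A pair is \textit{persistent} if it is the start of an infinite path of arrows, or of a finite path ending at $\varnothing$.
\end{definition}

Given distinct points $a,a',b,b'\in P$, consider the cross-ratio of their positions,
\[\lambda=\frac{(a-b)(a'-b')}{(a-b')(a'-b)}:\M\to\C^*.\]
Let $\M'\to\M$ be the unramified double cover $\mu^2=\lambda$, and let $\chi:G\to\Z/2$ be its monodromy. Call a pair \textit{mixed} if it consists of one point of $\{a,a'\}$ and one point of $\{b,b'\}$.

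If $T$ is mixed and $D$ is a $T$-disk, then $t_D$ is represented by a loop in which one point of $T$ circles the other once. Along this loop $\lambda$ winds once around $0$, in one direction or the other. Hence $\chi(t_D)=1$, and $\M'$ is connected.

\begin{proposition}\label{prop:persistent}
Suppose that $X$ lifts to an injective algebraic map $\W\to\M'$, and that some mixed pair is persistent. Then every $\W_n$ is connected.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:injective}, $\W$ is connected and $\phi(H)=\ker\chi$. Suppose inductively that $\W_n$ is connected. By Proposition \ref{prop:cosets}, it suffices to show that $\chi$ does not vanish on $H_n$.

Follow the path of arrows from the persistent mixed pair, noting that the identity lifts under every model. We obtain models $g_1,\dots,g_n$ and homeomorphisms $h_0,\dots,h_n$ fixing $P$ pointwise, such that
\[h_{i-1}\circ g_i=g_i\circ h_i\qquad(1\le i\le n).\]
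Here $h_0$ is an odd power of the initial twist, so $\chi(h_0)=1$.

Let $\psi_0:S^2\to\rs$ be an orientation-preserving homeomorphism. Pulling back the complex structure gives homeomorphisms $\psi_1,\dots,\psi_n$ for which each $\psi_{i-1}\circ g_i\circ\psi_i^{-1}$ is rational. These rational maps form a chain. The construction defines a continuous map from Teichm\"uller space to $\W_n$ that lifts the universal cover of $\M$.

Replacing $\psi_0$ by $\psi_0\circ h_0$ replaces $\psi_i$ by $\psi_i\circ h_i$, which leaves the chain unchanged. So the deck transformation $h_0$ lies in a conjugate of $H_n$, and $\chi$ does not vanish on $H_n$.
\end{proof}

\subsection{Summary of Known Results}

Pink's method in \cite{P1,P2} is group-theoretic. He shows that suitable conjugates of recursively defined generators generate a conjugate subgroup of the automorphism group of the tree. Later work treats unicritical polynomials \cite{AH}, many cubic polynomials \cite{HLW}, the map $1/(z-1)^2$ \cite{EKO}, and quadratic maps whose critical points lie in one cycle \cite{E}. These papers also describe the structure of the groups, which we do not attempt.

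The virtual endomorphism on moduli space goes back to \cite{BN}. The idea of changing the map at each step, as dictated by a map on moduli space, is due to Nekrashevych \cite{N}. Koch \cite{K} found families of polynomials for which $X$ is injective. When $X$ is injective, Lemma \ref{lem:injective} and Proposition \ref{prop:cosets} apply at once, so the work below concerns the portraits for which it is not.

\section{The Case $d=2$}\label{sec:quadratic}

Let $C=\{c_1,c_2\}$, $v_i=F(c_i)$ and $V=\{v_1,v_2\}$. The set $P$ is the union of the forward orbits of $v_1$ and $v_2$. Thus $P\setminus F(P)$ consists of those $v_i$ with $c_i\notin P$. The fibers of $F|_P$ have at most two points. So the number of two-point fibers equals the number of critical points outside $P$.

\subsection{The Correspondence on Moduli Space}

\begin{lemma}\label{lem:quadX}
If $P$ contains a critical point, then $X$ is injective. Otherwise, let $\{a,a'\}$ and $\{b,b'\}$ be the two-point fibers of $F|_P$. Then $X$ lifts to an injective algebraic map $\W\to\M'$.
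\end{lemma}

\begin{proof}
A quadratic map is determined, up to postcomposition by a M\"obius transformation, by its deck involution. The fixed points of this involution are the critical points. Since $F(C\cup P)=P$, a point of $\W$ is determined by $x|_P$, the involution, and the labeling of its fixed points by $c_1,c_2$.

If $P$ contains both critical points, they determine the involution. If it contains one, the involution fixes that point and exchanges two other given points, and is again determined. In both cases the labeling is forced.

If $P$ contains neither, the involution is the unique one exchanging $a$ with $a'$ and $b$ with $b'$. In a coordinate with $c_1=0$ and $c_2=\infty$, we have $a'=-a$ and $b'=-b$. So $\mu=(a-b)/(a+b)$ satisfies $\mu^2=\lambda$. Exchanging the labels replaces $z$ by $1/z$ and $\mu$ by $-\mu$. Hence $x|_P$ and $\mu$ determine the point of $\W$.
\end{proof}

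If $P$ contains a critical point, Theorem A now follows from Lemma \ref{lem:injective}, Proposition \ref{prop:cosets} and \eqref{eq:main}. For the rest of this section $P$ contains no critical point. Put
\[A=F(a)=F(a'),\qquad B=F(b)=F(b').\]
The four points $v_1,v_2,A,B$ are distinct. The first two have no preimage in $P$, and the last two have two each. Every other point of $P$ has exactly one preimage in $P$ and is called \textit{ordinary}.

\subsection{Dynamical Behavior of Dehn Twists}

\begin{lemma}\label{lem:moves}
The following arrows exist.
\begin{enumerate}
\item If $p$ and $q$ are ordinary, then $\{p,q\}\to\varnothing$.
\item If $p$ is ordinary, $q\notin V$, and $p',q'\in P$ are preimages of $p,q$, then $\{p,q\}\to\{p',q'\}$.
\item $V\to T$ for every mixed pair $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk without critical values has two preimage disks $D_1,D_2$, and its boundary twist lifts to the product of their boundary twists. We may distribute the marked points over this disk between $D_1$ and $D_2$ as we like, provided $a$ is separated from $a'$ and $b$ from $b'$. The boundary twist of a disk with at most one marked point is trivial in $G$.

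For (1), put the two marked preimages in different disks. For (2), put $p'$ and $q'$ in $D_1$, which leaves at most one marked point for $D_2$.

For (3), apply the first paragraph to the closed complement of a $V$-disk $D$. All marked points lie over this complement. Put $T$ in $D_1$ and the others in $D_2$. The curves $\partial D_1$ and $\partial D_2$ bound the annulus lying over $D$, which has no marked points. So $t_D$ lifts to $t_{D_1}^2$.
\end{proof}

\begin{proposition}\label{prop:quad}
Some mixed pair is persistent, unless after renaming the portrait is one of the following:
\begin{itemize}
\item[$(S_1)$] Any portrait in which $F(v_1)=F(v_2)$.
\item[$(S_2)$] $v_1\mapsto b\mapsto B$, \quad $v_2\mapsto b'\mapsto B$, \quad $B\mapsto A\mapsto A$.
\item[$(E)$] $v_1\mapsto A\mapsto B\mapsto A$, \quad $v_2\mapsto b\mapsto B$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to find a path, possibly of length zero, from a mixed pair to $\varnothing$ or to $V$. A path ending at $V$ can be closed into a cycle by Lemma \ref{lem:moves}(3).

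If both $\{a,a'\}$ and $\{b,b'\}$ contain an ordinary point, Lemma \ref{lem:moves}(1) applies. So assume $\{a,a'\}\subset\{v_1,v_2,A,B\}$. The case $\{a,a'\}=V$ is $(S_1)$. Up to exchanging $v_1$ and $v_2$, three cases remain.

\medskip
\textbf{Case when $\{a,a'\}=\{v_1,A\}$:} Here $A$ is fixed, and no other point of $P$ maps into $\{v_1,A\}$. The first periodic point in the orbit of $v_2$ has two preimages in $P$, so it is $B$. Write the nonperiodic part of this orbit as $v_2=p_0,p_1,\dots,p_t=b$. The points $p_1,\dots,p_t$ are ordinary. If $t=0$, then $V$ is mixed. Otherwise we have the path
\[\{A,p_t\}\to\{A,p_{t-1}\}\to\dots\to\{A,p_1\}\to\{v_1,p_0\}=V.\]

\textbf{Case when $\{a,a'\}=\{v_1,B\}$:} We first claim that $B$ is periodic. If not, no forward orbit contains both $b$ and $b'$, so one of them lies in the orbit of $v_1$. It is not $v_1$ itself. Hence $B$ lies in the orbit of $A=F(B)$, a contradiction.

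Let the cycle be $B\mapsto A\mapsto\dots\mapsto b'\mapsto B$, of length $\ell\geq2$. The point $b$ is not periodic, so it lies on the orbit of $v_2$. Write $v_2=p_0,\dots,p_t=b$ as before, with $p_1,\dots,p_t$ ordinary.
\begin{itemize}
\item If $t=0$, then $V$ is mixed.
\item If $t\ge2$, then $\{B,b\}\to\{b,p_{t-1}\}\to\varnothing$.
\item If $t=1$ and $\ell\geq3$, then $b'$ is ordinary. Let $b''$ be its preimage, so that $\{B,b'\}\to\{b,b''\}$. If $\ell\ge4$, then $b''$ is ordinary and $\{b,b''\}\to\varnothing$. If $\ell=3$, then $b''=A$ and $\{b,A\}\to\{v_2,v_1\}$.
\item If $t=1$ and $\ell=2$, the portrait is $(E)$.
\end{itemize}

\textbf{Case when $\{a,a'\}=\{A,B\}$:} Here $B\mapsto A\mapsto A$, so $B$ is not periodic, and $b,b'$ lie on different critical orbits. After renaming, these orbits begin with
\[v_1=p_0,\dots,p_s=b\qquad\text{and}\qquad v_2=q_0,\dots,q_t=b',\qquad s\le t.\]
All $p_j$ and $q_j$ with $j\geq1$ are ordinary.
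\begin{itemize}
\item If $t\ge2$, then $\{B,b'\}\to\{b',q_{t-1}\}\to\varnothing$.
\item If $(s,t)=(0,1)$, then $\{B,b'\}\to\{b,q_0\}=V$.
\item If $(s,t)=(0,0)$ or $(1,1)$, the portrait is of type $(S_1)$ or $(S_2)$, respectively.\qedhere
\end{itemize}
\end{proof}

By Lemma \ref{lem:quadX}, Proposition \ref{prop:persistent} and \eqref{eq:main}, Theorem A holds for every portrait not listed in Proposition \ref{prop:quad}.

\subsection{The Symmetric Portraits}

For $(S_1)$ and $(S_2)$ we compare the components of $\W_n$ directly.

\begin{proposition}\label{prop:symmetric}
For a portrait of type $(S_1)$ or $(S_2)$, all chains of length $n$ have the same group up to $\sim$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the group of permutations of $P$ generated by $(v_1\,v_2)$ in case $(S_1)$, and by $(v_1\,v_2)$ and $(b\,b')$ in case $(S_2)$. Each $s\in\Sigma$ preserves both two-point fibers. Moreover, $F\circ s=s'\circ F$ on $P$ for some $s'\in\Sigma$.

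Suppose $(g,x,y)$ and $(g',x',y')$ are points of $\W$ with $x'|_P=x\circ s$ for some $s\in\Sigma$. Then $g$ and $g'$ have the same deck involution, so after a change of coordinate in the range we may take $g'=g$. On $P$ we have
\[y'\circ F=g\circ x\circ s=y\circ s'\circ F.\]
Also $y'(V)=y(V)$, since both are the set of critical values of $g$. As $P=F(P)\sqcup V$, it follows that $y'=y\circ s''$ for some $s''\in\Sigma$.

Apply this repeatedly, from the last entry of a chain to the first. It shows that two chains with the same image under $X_n$ can be represented by the same maps $g_1,\dots,g_n$, and so have the same group.

Finally, $X_n$ has finite fibers because $X$ does. By Lemma \ref{lem:injective}, any two components of $\W_n$ contain chains with the same image under $X_n$.
\end{proof}

Together with Lemma \ref{lem:levels}, this proves Theorem A for these portraits.

\section{Analysis of the Portrait $(E)$}\label{sec:exception}

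We show that the rational maps with portrait $(E)$ are Galois conjugate. Normalize so that $c_1=0$, $c_2=\infty$ and $v_1=1$. Writing $v=v_2$, we have
\[f(z)=\frac{vz^2+\delta}{z^2+\delta}.\]
The two-point fibers are $\{v_1,B\}$ and $\{b,A\}$. Hence $B=-1$ and $b=-A$, and $A\notin\{0,\pm1,\infty\}$. The conditions $f(1)=A$, $f(A)=-1$ and $f(v)=-A$ read
\[v=A+\delta(A-1),\qquad A^2(v+1)+2\delta=0,\qquad v^2(v+A)+\delta(A+1)=0.\]

Put $D=A^2-2A+2$. Substituting the first equation into the second gives $(A+1)(A^2+\delta D)=0$. Thus $D\neq0$, and
\[\delta=-\frac{A^2}{D},\qquad v=\frac{A(2-A)}{D}.\]
The third equation becomes
\begin{align*}
0&=A(2-A)^2(A^2-3A+4)-(A+1)D^2\\
&=-4(A-1)(A^3-3A^2+4A-1).
\end{align*}
So $A$ is a root of $A^3-3A^2+4A-1$. This cubic has no rational root and is therefore irreducible over $\mathbb{Q}$. The coefficients of $f$ are rational functions of $A$ over $\mathbb{Q}$, so Lemma \ref{lem:levels}(2) applies. This completes the proof of Theorem A. \hfill$\Box$

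\section{Maps Whose Critical Points Are Periodic}\label{sec:periodic}

Suppose now that $d\geq2$ is arbitrary and that all critical points are periodic. Then $C\subset P$ and $F$ permutes $P$. Three published results are needed.
\begin{itemize}
\item Fix a degree and ramification indices $e_1,\dots,e_r$. The Hurwitz space of genus zero covers of $\rs$ with $r$ labeled branch points, having exactly one ramified point over the $i$th, of index $e_i$, is connected (Liu and Osserman \cite{LO}).
\item Up to postcomposition by M\"obius transformations, only finitely many rational maps of degree $d$ have given critical points with given multiplicities (Goldberg \cite{G}).
\item A rational map whose critical points are all real becomes real after postcomposition by a M\"obius transformation (Eremenko and Gabrielov \cite{EG}).
\end{itemize}

\begin{lemma}\label{lem:periodicW}
The space $\W$ is connected and $X$ has finite fibers.
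\end{lemma}

\begin{proof}
Each critical value has exactly one critical preimage. So the maps $g$, with their critical points labeled, form a connected family by \cite{LO}.

For a given $g$, the points $x(p)$ with $p\in P\setminus C$ may be chosen freely, provided their images are distinct from each other and from the critical values. These choices form the complement of a proper subvariety in a power of $\rs$, which is connected. They determine $y$, since $F$ permutes $P$. Hence $\W$ is connected. The second claim follows from \cite{G}.
\end{proof}

Lodge found that $\phi$ is surjective for his example \cite{Lod}, whose critical points are periodic. The next proposition extends this to all such portraits. The theorem of \cite{EG} was applied to the correspondence on moduli space for $|P|=4$ in \cite{BHL}, and a closely related statement on Schubert problems over stable curves is due to Speyer \cite{S}.

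\begin{proposition}\label{prop:onto}
The virtual endomorphism $\phi$ is surjective.
\end{proposition}

\begin{proof}
We may assume $|P|\geq4$. By Lemmas \ref{lem:injective} and \ref{lem:periodicW}, $X$ is a finite unramified cover over some dense Zariski open set $U\subset\M$.

The Deligne--Mumford compactification $\overline{\M}$ is smooth and simply connected. Hence $G$ is normally generated by small loops, one around each boundary divisor. The fiber of $X$ over a point of $U$ maps $\pi_1(U)$-equivariantly onto $G/\phi(H)$. So it suffices to find, around each boundary divisor $\Delta$, a small loop in $U$ that acts trivially on this fiber.

Both $\overline{\M}$ and $\Delta$ are defined over $\mathbb{R}$, and the real points of $\Delta$ are Zariski dense in it. Choose a real point of $\Delta$ that lies on no other boundary divisor and is outside the closure of $\M\setminus U$. Through it choose a small holomorphic disk transverse to $\Delta$, with a coordinate $t$ that commutes with complex conjugation and vanishes on $\Delta$. The punctured disk lies in $U$. Each component of its preimage under $X$ is a punctured disk, with a coordinate $s$ such that $t=s^e$ for some $e\geq1$.

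Complex conjugation acts antiholomorphically on $\W$ and commutes with $X$. If $t$ is real, the points of $x(P)$ can be taken real. By \cite{EG} the map $g$ can then be taken real, and so $y$ is real too. Thus conjugation fixes every point of $\W$ over a real value of $t$.

It follows that conjugation preserves each of the punctured disks upstairs and fixes the $2e$ rays on which $s^e$ is real. But an antiholomorphic automorphism of a punctured disk is a reflection, and fixes exactly two rays. Hence $e=1$ on every component, as required.
\end{proof}

Theorem B follows from Lemma \ref{lem:periodicW}, Propositions \ref{prop:onto} and \ref{prop:cosets}, and \eqref{eq:main}. \hfill$\Box$

\section{Cubic Polynomials}\label{sec:cubic}

We keep the totally ramified fixed point at $\infty$ in both domain and range. Then each $g$ is a polynomial, and its finite critical points determine it up to affine postcomposition. Points of $P$ are identified with their positions in the domain, and $\omega=e^{2\pi i/3}$.

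Suppose first that there is only one finite critical point $c$. If it is periodic, Theorem B applies. Otherwise $F|_P$ has exactly one fiber $\{b,b'\}$ with more than one point, and $b'-c=\omega^{\pm1}(b-c)$. The sign splits $\W$ into two parts, which complex conjugation exchanges. On each part $b$ and $b'$ determine $c$, so $X$ is injective there. Theorem C follows in this case from Lemma \ref{lem:injective}, Proposition \ref{prop:cosets}, \eqref{eq:main} and Lemma \ref{lem:levels}(2).

From now on there are two simple critical points $c_1,c_2$, with values $v_1,v_2$. Put $Q(z)=(z-c_1)(z-c_2)$, which is proportional to $g'$.

\subsection{The Correspondence on Moduli Space}

The portrait imposes two kinds of condition on $c_1$ and $c_2$.
\begin{itemize}
\item[(I)] A marked point $a$ is the simple preimage of $v_i$. This says that $2a=3c_j-c_i$, where $j\ne i$.
\item[(II)] Two marked points $\alpha\pm\rho$ have the same image, which is not a critical value. Integrating $Q$ between them gives $Q(\alpha)=-\rho^2/3$. A fiber with three marked points counts as two such conditions.
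\end{itemize}

Let $n_k$ be the number of finite critical values with exactly $k$ marked preimages. Counting $|P|-|F(P)|$ in two ways shows that the number of conditions (II) is $n_0-n_2$. Adding the conditions (I), the total number of conditions equals the number of critical points outside $P$.

If at most one critical point is outside $P$, or if there are two conditions (I), the critical points are determined by $x|_P$. For condition (II) this uses $Q(\alpha)\neq0$, so that the equation can be solved for either critical point. In these cases $X$ is injective and Theorem C follows as before. Two cases remain.

\begin{lemma}\label{lem:twoII}
If there are two conditions (II), then $\W$ is connected and $\phi$ is surjective.
\end{lemma}

\begin{proof}
Suppose the conditions come from $\alpha\pm\rho$ and $\beta\pm\tau$ in different fibers. Put $h=\beta-\alpha$. If $h=0$, the two conditions give $\rho^2=\tau^2$, which is impossible. So they determine $Q$, and solving for it gives
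\[(c_1-c_2)^2=\frac{\big(3h^2+(\rho+\tau)^2\big)\big(3h^2+(\rho-\tau)^2\big)}{9h^2}.\]
If instead they come from one fiber $\{b,b',b''\}$, then $g=(z-b)(z-b')(z-b'')$ up to affine postcomposition, and
\[(c_1-c_2)^2=\tfrac49(b+\omega b'+\omega^2b'')(b+\omega^2b'+\omega b'').\]

Normalize two finite marked points to be $0$ and $1$, so that the right side is a rational function $R$ on $\M$. In both cases $R$ has a simple zero along a hypersurface that meets $\M$. In the first case this is seen at $(h,\rho,\tau)=(i\sqrt3,1,2)$, and in the second at an equilateral triangle.

A point of $\W$ is determined by $x|_P$ and $c_1-c_2=\sqrt R$. By Lemma \ref{lem:injective}, $\W$ is connected, with function field $\C(\M)(\sqrt R)$. If $\phi$ were not surjective, $X$ would factor through a nontrivial connected unramified cover of $\M$. That cover would have degree two and the same function field as $\W$. This is impossible, because the extension is ramified along the hypersurface.
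\end{proof}

In the last case there is one condition of each kind. Name the points so that $F(a)=v_1$ and $F(b)=F(b')=B$. Then $v_2$ has no marked preimage, $B$ has two, and every other point of $P$ has one. Substituting $c_2=(2a+c_1)/3$ into (II) gives
\[(c_1+a-b-b')^2=(a-b)(a-b').\]
Take $a'=\infty$ in the definition of $\lambda$. Then $\mu=(c_1+a-b-b')/(a-b')$ satisfies $\mu^2=\lambda$ and determines $c_1$ and $c_2$. So $X$ lifts to an injective map $\W\to\M'$, and we look for a persistent mixed pair.

\subsection{Dynamical Behavior of Dehn Twists}

\begin{lemma}\label{lem:cubicmoves}
The following arrows exist between pairs of finite points.
\begin{enumerate}
\item $\{p,q\}\to\varnothing$ if neither point is a critical value.
\item $\{v_2,p\}\to\varnothing$ if $p\ne B$.
\item $\{v_1,p\}\to\{a,p'\}$ if $p\notin\{v_2,B\}$ and $p'$ is the marked preimage of $p$.
\end{enumerate}
\end{lemma}

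\begin{proof}
In (1), the disk has three preimage disks, and at most three marked points lie over it. Put them in different disks.

For the pair $\{v_1,v_2\}$, the preimage of $D$ is one disk of degree three whose only marked point is $a$. So $t_D^3$ lifts to the identity of $G$.

In the remaining cases $D$ contains exactly one critical value. Its preimage consists of a disk of degree two and a disk of degree one. Put the marked preimage of $p$ in the second. The first then has no marked point. The twist $t_D$ lifts to a homeomorphism that is the identity outside these two disks, and its restriction to the first disk is trivial in $G$. The second disk contains one marked point in (2), and contains $a$ and $p'$ in (3).
\end{proof}

\begin{proposition}\label{prop:cubic}
One of the mixed pairs $\{a,b\}$ and $\{a,b'\}$ is persistent, unless the portrait is
\[(E')\qquad v_2\mapsto B\mapsto v_1\mapsto B.\]
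\end{proposition}

\begin{proof}
At most one of $b,b'$ is periodic, so assume $b$ is not. In particular $b\neq B$.

\textbf{Case when $a=v_1$:} The point $v_1$ is fixed and has no other marked preimage. The orbit of $v_2$ begins $v_2=p_0,\dots,p_t=b$, and its first periodic point is $B$. Hence
\[\{v_1,p_t\}\to\{v_1,p_{t-1}\}\to\dots\to\{v_1,v_2\}\to\varnothing.\]

\textbf{Case when $a=v_2$:} Lemma \ref{lem:cubicmoves}(2) gives $\{a,b\}\to\varnothing$.

\textbf{Case when $a$ is not a critical value:} If one of $b,b'$ is not a critical value, use Lemma \ref{lem:cubicmoves}(1). Otherwise $\{b,b'\}=\{v_1,v_2\}$, and $\{a,v_2\}\to\varnothing$ unless $a=B$. If $a=B$, the portrait is $(E')$.
\end{proof}

\subsection{The Portrait $(E')$}

Normalize $v_1=0$ and $B=1$, and write $c=c_1$. Then
\[f(z)=(1-z)(1-z/c)^2,\qquad c_2=\frac{2+c}3,\qquad v_2=\frac{4(1-c)^3}{27c^2}.\]
Since $v_2$ is a nonzero solution of $f(z)=1$, it satisfies
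\[v_2^2-(1+2c)v_2+c^2+2c=0.\]
With $r=1+c-v_2$, this equation gives $c=r(1-r)$ and $v_2=1-r^2$. Comparing the two formulas for $v_2$ yields
\[4(r^2-r+1)^3=27r^2(1-r)^2(1-r^2).\]
By the identity
\[4(r^2-r+1)^3-27r^2(1-r)^2=(2r^3-3r^2-3r+2)^2,\]
this says that $r$ is a root of one of the two complex conjugate cubics
\[q_\pm(r)=2r^3-3r^2-3r+2\pm3\sqrt{-3}\,r^2(1-r).\]

Reduce $q_+$ modulo the prime over $7$ at which $\sqrt{-3}\equiv2$. The result is $-4r^3+3r^2-3r+2$, whose values at $r=0,\dots,6$ are $2,5,4,3,6,3,5$. So $q_+$ is irreducible over $\mathbb{Q}(\sqrt{-3})$. All roots of $q_+q_-$ are therefore conjugate under automorphisms of $\C$, and Lemma \ref{lem:levels}(2) applies.

The other portraits are covered by \eqref{eq:main}, using Lemma \ref{lem:twoII} with Proposition \ref{prop:cosets}, or Proposition \ref{prop:cubic} with Proposition \ref{prop:persistent}. This completes the proof of Theorem C. \hfill$\Box$

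\section{Two Cubic Latt\`es Maps}\label{sec:lattes}

\begin{proposition}
There are cubic rational maps $f_1,f_2$ with the same portrait such that $\Gamma(f_1)$ and $\Gamma(f_2)$ are not isomorphic.
\end{proposition}

\begin{proof}
Let
\[E_1=\C/\Z[\sqrt{-3}],\quad \alpha_1=\sqrt{-3},\qquad E_2=\C/\Z[\sqrt{-2}],\quad \alpha_2=1+\sqrt{-2}.\]
Multiplication by $\alpha_i$ descends to a cubic rational map $f_i$ of $E_i/\pm1\cong\rs$. Its postcritical set is the image of the four $2$-torsion points. Each postcritical point has one simple preimage, which is postcritical, and one critical preimage, which is not.

Multiplication by $\alpha_1$ exchanges $\frac12$ and $\frac{\sqrt{-3}}2$ in $E_1$. Multiplication by $\alpha_2$ exchanges $\frac12$ and $\frac{1+\sqrt{-2}}2$ in $E_2$. In both cases the other two $2$-torsion points are fixed. So the portraits agree.

The Galois closure of $f_i^n$ is the composition of $\alpha_i^n:E_i\to E_i$ with the quotient by $\pm1$. Hence $\Gamma_n(f_i)=\ker(\alpha_i^n)\rtimes\{\pm1\}$. Since $\alpha_1^2=-3$, we have $\ker(\alpha_1^{2n})\cong(\Z/3^n)^2$. Since $3=\alpha_2\overline{\alpha}_2$ is a product of coprime factors in $\Z[\sqrt{-2}]$, we have $\ker(\alpha_2^n)\cong\Z/3^n$. Therefore
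\[\Gamma(f_1)\cong\Z_3^2\rtimes\{\pm1\},\qquad\Gamma(f_2)\cong\Z_3\rtimes\{\pm1\},\]
and these groups have non-isomorphic Sylow $3$-subgroups.
\end{proof}

\end{document}
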